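# Borel linear equations are $\mathbf\Sigma^1_2$-complete: a direct proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grebík and Vidnyánszky proved that deciding whether a Borel system of linear equations over a finite field has a Borel solution is $\mathbf\Sigma^1_2$-complete. We prove hardness in half a page, by translating an arbitrary $\mathbf\Sigma^1_2$ statement directly into three lines of equations. The only tool is Baire category, and the same equations work over every finite field. A variant shows that the problem stays complete when each variable occurs in at most three equations.

## 1. Introduction

Fix a finite field $\mathbb F$ and a Polish space $V$ of variables. The equations
$$\alpha_1u_1+\alpha_2u_2+\alpha_3u_3=\beta\qquad(\alpha_i,\beta\in\mathbb F,\ u_i\in V)$$
form the Polish space $\mathrm{Eq}(V)=\mathbb F^4\times V^3$. A shorter equation is padded by repeating its first variable with coefficient $0$. A *Borel system* is a Borel subset of $\mathrm{Eq}(V)$. A *Borel solution* is a Borel map $V\to\mathbb F$ satisfying all its equations.

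**Theorem 1** (Grebík–Vidnyánszky [4]). *Let $\mathbb F$ be a finite field and $V$ an uncountable Polish space. The set of codes of Borel systems on $V$ that have a Borel solution is $\mathbf\Sigma^1_2$-complete.*

*Moreover, the hardness is uniform: for every $\mathbf\Sigma^1_2$ subset $A$ of a Polish space $Z$ there is a Borel set $S\subseteq Z\times\mathrm{Eq}(V)$ such that*
$$z\in A\iff S_z\text{ has a Borel solution.}$$

### Previous work

Theorem 1 answered a question of Thornton [8]. The only earlier proof I know is the original one in [4], which has three layers.

1. It starts from a general hardness theorem of Todorčević and Vidnyánszky [9], in a form isolated by Frisch, Shinko and Vidnyánszky [3]. The proof of that theorem uses hyperarithmetic theory, Gandy's basis theorem and the constructible hierarchy.
2. It applies that theorem to a colouring problem for hypergraphs of infinite arity, using the Galvin–Prikry theorem and colourings of non-dominating sets.
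3. It reduces the colouring problem to linear equations by attaching to each hyperedge a gadget made of continuum many copies of the graph $\mathbb G_0$ of Kechris, Solecki and Todorčević [7].

The last two layers are carried out for $\mathbb F_2$ and then modified for characteristic $p$.

### What is new

Section 2 proves hardness straight from the definition of $\mathbf\Sigma^1_2$. It needs no earlier hardness theorem, no intermediate problem, no effective descriptive set theory, no Ramsey theory and no case distinction on the field.

The idea is to express the quantifier $\exists x\in2^{\mathbb N}$ by a unit flow on the binary tree. Such a flow is nonzero along at least one whole branch. Further equations force it to die out along every branch that is not a witness.

I keep one idea from [4]: by Baire category, Borel solvability can enforce a linear condition "for all but finitely many $n$". Here this takes a single line of equations, which are solved by an explicit sum.

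Section 3 contains the routine matters of coding and the upper bound. Section 4 is not needed for Theorem 1. It proves the following strengthening, which I have not seen elsewhere. In the systems of [4], some variables occur in continuum many equations.

**Theorem 2.** *In Theorem 1, the set $S$ can be chosen so that in each system $S_z$ every variable occurs in at most three equations.*

## 2. Proof of hardness

All uncountable Polish spaces are Borel isomorphic, so we may choose $V$ as we like.

Let $A\subseteq Z$ be $\mathbf\Sigma^1_2$. Then $A$ is the projection of a coanalytic subset of $Z\times2^{\mathbb N}$. The complement of that subset is the projection of a closed set $C\subseteq Z\times2^{\mathbb N}\times\mathbb N^{\mathbb N}$. Thus
$$z\in A\iff\exists x\in2^{\mathbb N}\ \ \forall y\in\mathbb N^{\mathbb N}\ \ (z,x,y)\notin C.$$
Call such an $x$ a *witness* for $z$.

**The system.** Take a variable $v_s$ for each finite binary string $s$, and a variable $w_{x,y,a}$ for each $x\in2^{\mathbb N}$, $y\in\mathbb N^{\mathbb N}$ and $a\subseteq\mathbb N$. So
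$$V=2^{<\mathbb N}\sqcup\big(2^{\mathbb N}\times\mathbb N^{\mathbb N}\times\mathcal P(\mathbb N)\big),$$
where $2^{<\mathbb N}$ is discrete and $\mathcal P(\mathbb N)$ is the Cantor space. Write $x|n$ for the first $n$ bits of $x$. The system $S_z$ consists of the equations

$$v_\varnothing=1,\tag{1}$$

$$v_s=v_{s0}+v_{s1}\qquad\text{for all }s,\tag{2}$$

$$w_{x,y,a\cup\{n\}}=w_{x,y,a}+v_{x|n}\qquad\text{whenever }(z,x,y)\in C\text{ and }n\notin a.\tag{3}$$

The set $S\subseteq Z\times\mathrm{Eq}(V)$ is closed. Indeed, once the discrete coordinate $s=x|n$ is fixed, so is $n$, and the conditions defining (3) are closed.

**A witness gives a Borel solution.** Let $x^*$ be a witness for $z$. Put $v_s=1$ if $s$ is an initial segment of $x^*$, and $v_s=0$ otherwise. Then (1) and (2) hold. Put
$$w_{x,y,a}=\sum_{n\in a}v_{x|n}\quad\text{for }x\ne x^*,\qquad\qquad w_{x^*,y,a}=0.$$
For $x\neq x^*$, the terms of the sum vanish beyond the first disagreement of $x$ and $x^*$. So $w$ is well defined and locally constant on the open set where $x\ne x^*$, and hence $w$ is Borel. Equation (3) is imposed only for $x\neq x^*$, since $x^*$ is a witness, and there it holds by the definition of $w$.

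**A Borel solution gives a witness.** Fix a Borel solution of $S_z$. By (1), $v_\varnothing\ne0$. By (2), if $v_s\neq0$ then $v_{s0}\ne0$ or $v_{s1}\neq0$. Hence there is $x\in2^{\mathbb N}$ with $v_{x|n}\neq0$ for all $n$. We claim that $x$ is a witness.

Suppose instead that $(z,x,y)\in C$ for some $y$. By (3), the Borel function $h\colon\mathcal P(\mathbb N)\to\mathbb F$ given by $h(a)=w_{x,y,a}$ satisfies
$$h(a\triangle\{n\})\neq h(a)\qquad\text{for all }a\text{ and }n.$$
This is impossible, by a classical argument. Some fibre $P$ of $h$ is nonmeagre. Being Borel, $P$ is comeagre in a nonempty basic open set $U$. Choose a coordinate $n$ that $U$ does not constrain. Then $a\mapsto a\triangle\{n\}$ is a homeomorphism of $U$ onto itself. So for comeagrely many $a\in U$, both $a$ and $a\triangle\{n\}$ lie in $P$, a contradiction.

Thus $z\in A$ if and only if $S_z$ has a Borel solution. $\qquad\blacksquare$

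## 3. Codes, the upper bound, and the form of the equations

We use the standard coding of the Borel subsets of a Polish space $X$ (see [6, §35.B] and [9, Fact 2.1]). It has three properties:

- the codes form a $\mathbf\Pi^1_1$ subset of $\mathbb N^{\mathbb N}$;
- on codes, the relation "$u$ belongs to the set coded by $d$" agrees with a $\mathbf\Sigma^1_1$ relation and with a $\mathbf\Pi^1_1$ relation;
- for every Borel set $B\subseteq Z\times X$, some Borel map sends each $z$ to a code of $B_z$.

**The reduction.** By the third property, Section 2 gives a Borel reduction of $A$ to the set of codes of systems with a Borel solution.

For zero-dimensional $Z$ it even gives a continuous reduction. Write the complement of the closed set $S$ as $\bigcup_kN_k\times U_k$, with $N_k$ clopen and $U_k$ basic open. Then $S_z$ is the complement of $\bigcup\{U_k:z\in N_k\}$, and the usual code of this set depends continuously on $z$.

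**The upper bound.** A real $r$ codes a system with a Borel solution if and only if there are reals $d_c$, for $c\in\mathbb F$, such that:

- $r$ codes a set $E\subseteq\mathrm{Eq}(V)$, and each $d_c$ codes a set $D_c\subseteq V$;
- every $u\in V$ lies in exactly one $D_c$;
- for every equation $\sum_i\alpha_iu_i=\beta$ in $E$ and all $c_1,c_2,c_3\in\mathbb F$ with $u_i\in D_{c_i}$ for each $i$, we have $\sum_i\alpha_ic_i=\beta$.

These conditions are $\mathbf\Pi^1_1$ by the first two properties of the coding. So the set of such $r$ is $\mathbf\Sigma^1_2$. This completes the proof of Theorem 1. $\qquad\blacksquare$

**The form of the equations does not matter.** If longer equations are allowed, hardness is inherited and the upper bound has the same proof.

One may also allow only the equations $u_1+u_2+u_3=0$ and $u_1+u_2+u_3=1$. To put $S_z$ in this form, add one variable $o$ and a twin $\bar u$ of each old variable $u$, with the equations
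$$o+o+o=0,\qquad u+\bar u+o=0.$$
Replace $u=1$ by $u+o+o=1$, and replace $u=u'+u''$ by $\bar u+u'+u''=0$.

A Borel solution of the old system extends to the new one by $o=0$ and $\bar u=-u$. Conversely, let $\varphi$ be a Borel solution of the new system. Then $3\varphi(o)=0$, so $\varphi-\varphi(o)$ is also a solution. It vanishes at $o$, and therefore restricts to a solution of the old system.

## 4. Supplement: three occurrences of each variable

To prove Theorem 2, we replace the single flow by many copies, each appearing in only countably many equations. We then recover a single flow by the category argument behind Friedman's Borel diagonalization theorem [2]. Jialiang He [5] recently used Friedman's argument in a related way, with gadgets made of infinite powers of $K_3$, to refute the Borel version of Hedetniemi's conjecture. The last step, splitting variables into copies, is the usual device for bounding occurrences in finite complexity theory (see, e.g., [1]).

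*Proof of Theorem 2.* Keep $A$ and $C$ from Section 2. Let
$$L=2^{\mathbb N}\times\mathbb N^{\mathbb N}\times\{0,1\},\qquad\Omega=L^{\mathbb Z},$$
and write points of $\Omega$ as $\omega=(x_i,y_i,b_i)_{i\in\mathbb Z}$. Let $\sigma$ be the shift on $\Omega$. For $n\in\mathbb N$, let $\tau_n$ flip the bit $b_n$.

Take variables $v_s(\omega)$ and $w(\omega)$ for $s\in2^{<\mathbb N}$ and $\omega\in\Omega$. For all $s$, $n$ and $\omega$ impose

$$v_\varnothing(\omega)=1,\qquad v_s(\omega)=v_{s0}(\omega)+v_{s1}(\omega),\qquad v_s(\sigma\omega)=v_s(\omega),\tag{4}$$

$$w(\tau_n\omega)=w(\omega)+v_{x_0|n}(\omega)\qquad\text{whenever }(z,x_0,y_0)\in C\text{ and }b_n=0.\tag{5}$$

This is a Borel family of systems indexed by $z$.

**A witness gives a Borel solution.** Given a witness $x^*$, put $v_s(\omega)=1$ if $s$ is an initial segment of $x^*$, and $v_s(\omega)=0$ otherwise. Put $w(\omega)=\sum_{n\ge0}b_n\,v_{x_0|n}(\omega)$ if $x_0\neq x^*$, and $w(\omega)=0$ otherwise. As in Section 2, this is a Borel solution.

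**A Borel solution gives a witness.** Fix a Borel solution. Give $L$ the *discrete* topology and $\Omega$ the resulting product topology. Category below refers to this topology. It is completely metrizable, so $\Omega$ is a Baire space. It refines the Polish topology, so the fibres of $v_s$ and $w$ are still Borel and have the Baire property. The maps $\sigma$ and $\tau_n$ are homeomorphisms.

Each $v_s$ has only one nonmeagre fibre. Indeed, suppose two fibres are comeagre in nonempty basic open sets $U$ and $U'$. For large $k$, the open set $\sigma^kU\cap U'$ is nonempty. Both fibres are $\sigma$-invariant by (4), so both are comeagre in this set. They therefore meet, and so coincide.

Hence there is a comeagre set $G$ on which every $v_s$ is constant, with value $c_s$ say. By (4), $c_\varnothing=1$ and $c_s=c_{s0}+c_{s1}$. Choose $x$ with $c_{x|n}\ne0$ for all $n$.

Suppose that $(z,x,y)\in C$ for some $y$. The set $\{\omega:x_0=x,\ y_0=y\}$ is nonempty and open. So it contains a nonempty basic open set $U$ in which some fibre $P$ of $w$ is comeagre. Choose a coordinate $n\in\mathbb N$ that $U$ does not constrain. Then $G\cap P\cap\tau_nP$ is comeagre in $U$, so it contains a point $\omega\in U$ with $b_n=0$. At this point (5) gives $c_{x|n}=0$, a contradiction. Thus $x$ is a witness.

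**Splitting the variables.** Sort the equations into countably many Borel families $E_0,E_1,\dots$ according to their type and the string $s$, where $s=x_0|n$ in (5). Number the positions of the variables in an equation by $j\in\{0,1,2\}$. Since $\sigma$ and $\tau_n$ are bijections, an equation in a given family is determined by the variable in any one given position.

Replace each variable $u$ by copies $u^{(k)}$, $k\in\mathbb N$, linked by the equations $u^{(k)}=u^{(k+1)}$. In each equation of $E_i$, replace the variable $u$ in position $j$ by $u^{(3i+j)}$. The family of systems is still Borel, and Borel solvability is unchanged. Each copy occurs in at most two linking equations and at most one other equation. $\qquad\blacksquare$

## References

[1] S. Arora and B. Barak, *Computational Complexity: A Modern Approach*, Cambridge University Press, 2009.

[2] H. Friedman, On the necessary use of abstract set theory, *Adv. Math.* 41 (1981), 209–280.

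[3] J. Frisch, F. Shinko and Z. Vidnyánszky, Hyper-hyperfiniteness and complexity, arXiv:2409.16445.

[4] J. Grebík and Z. Vidnyánszky, Complexity of linear equations and infinite gadgets, arXiv:2501.06114.

[5] J. He, A four-color counterexample to Hedetniemi's conjecture for Borel graphs, arXiv:2612.03444.

[6] A. S. Kechris, *Classical Descriptive Set Theory*, Graduate Texts in Mathematics 156, Springer, 1995.

[7] A. S. Kechris, S. Solecki and S. Todorčević, Borel chromatic numbers, *Adv. Math.* 141 (1999), 1–44.

[8] R. Thornton, An algebraic approach to Borel CSPs, arXiv:2203.16712.

[9] S. Todorčević and Z. Vidnyánszky, A complexity problem for Borel graphs, *Invent. Math.* 226 (2021), 225–249.
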